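\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Well posedness in the half plane]{A characterisation of well posed boundary value problems for real divergence form equations in the half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every real, possibly non symmetric, $t$-independent divergence form equation in the upper half plane, we characterise the exponents $1<p<\infty$ for which the Dirichlet, regularity and Neumann problems are well posed in $L_p$. The solutions are not required to agree with the Lax--Milgram solutions. The exponents form at most two intervals. On one of them the Dirichlet problem is solved by the harmonic measure, and on the other by a rank one modification of it.
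\end{abstract}
\maketitle

\section{Introduction}

We study boundary value problems (BVP's) in $\R^2_+=\{(t,x): t>0\}$ for
\begin{equation}\label{eq:div}
 \divv A(x)\nabla U(t,x)=0,
\end{equation}
where $A=(a_{ij})_{i,j=0,1}$ is real, bounded and measurable, and $A(x)v\cdot v\ge\kappa|v|^2$ for some $\kappa>0$. The index $0$ refers to $t$ and the index $1$ to $x$. We always assume $1<p<\infty$ and $1/p+1/q=1$.

Kenig, Koch, Pipher and Toro \cite{KKPT} proved that the Lax--Milgram solution of the Dirichlet problem satisfies $L_p$ estimates when $p$ is large. Kenig and Rule \cite{KR} did the same for the regularity and Neumann problems when $p$ is close to $1$. The matrices
$$
 A_k(x)=\begin{bmatrix}1&k\sgn x\\-k\sgn x&1\end{bmatrix},\qquad k\in\R,
$$
show that these estimates can fail for any given $p$. Axelsson found that past the point of failure, a different solution satisfies them.

\begin{thm}[{\cite[Theorem 1.2]{Ax}}]\label{thm:ax}
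For the coefficients $A_k$, the boundary equations of \cite{AAH} give solutions for all $L_p$ data, with non-tangential maximal bounds and $L_p$ convergence at the boundary, provided that $k\ne\tan\frac\pi{2q}$ for the Dirichlet problem, $k\ne-\tan\frac\pi{2p}$ for the regularity problem, and $k\ne\tan\frac\pi{2p}$ for the Neumann problem.
\end{thm}

Since then one calls a well posed BVP \emph{compatibly} well posed if its solutions agree with the Lax--Milgram solutions. The example $A_k$ has been studied in spaces of fractional smoothness by Barton and Mayboroda \cite[Section 3.1]{BM} and by Amenta and Auscher \cite[Section 7.2.6]{AA}. Recently Kim \cite{Kim} solved an analogous example in the disc explicitly. For general coefficients, Auscher and Mourgoglou \cite{AM} showed that well posedness is equivalent to the invertibility of certain projections on abstract Hardy spaces. To our knowledge, incompatible well posedness has been decided only for explicit model coefficients.

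In this paper we decide it for all real coefficients. Two notions are needed to state the result.

\vspace{2mm}
\noindent WELL POSEDNESS

Write $U_t(x)=U(t,x)$ and $N_*U(\bar x)=\sup_{|x-\bar x|<t}|U(t,x)|$.
\begin{itemize}
\item (Dir-$A,p$) is \emph{well posed in the $L_\infty(L_p)$ sense} if for each $u\in L_p(\R)$ there is exactly one solution $U$ with $\sup_t\|U_t\|_p<\infty$ and $\|U_t-u\|_p\to0$ as $t\to0$. It is \emph{well posed in the $N_*$ sense} if this holds with $\|N_*U\|_p$ in place of $\sup_t\|U_t\|_p$.
\item (Reg-$A,p$) is \emph{well posed} if for each $f\in L_p(\R)$ there is, modulo constants, exactly one solution with $N_*(\nabla U)\in L_p$ and $\partial_xU_t\to f$ in $L_p$.
\item (Neu-$A,p$) is \emph{well posed} if the same holds with $(A\nabla U_t)_0\to f$ in $L_p$.
\end{itemize}
Unlike the notion used in \cite{Ax}, these do not refer to a method for constructing $U$.

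\vspace{2mm}
\noindent THE HARMONIC MEASURE

Let $\omega^X$ be the harmonic measure of \eqref{eq:div} with pole at $X\in\R^2_+$, and let $\omega$ be the harmonic measure with pole at infinity. As recalled in Section~\ref{sec:harm},
$$
 d\omega=w(y)\,dy,\qquad d\omega^X=K(X,y)\,w(y)\,dy,
$$
where $K(X,\cdot)$ is continuous on $\R\cup\{\infty\}$ and $K(X,\infty)=0$. We write $w=w_A$ to indicate the coefficients. We say that $w\in W_q$ if $w\notin L_q(\R)$ and
\begin{equation}\label{eq:W}
 \min\big(\|w\|_{L_q(I)},\ \|w\|_{L_q(\R\setminus 2I)}\big)\le C\,|I|^{-1/p}\,\omega(I)
\end{equation}
for all bounded intervals $I$. With only the first term on the left, \eqref{eq:W} is the reverse H\"older condition $B_q$, which characterises compatible well posedness of the Dirichlet problem.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $A$ be any real coefficient matrix as above. The following are equivalent.
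\begin{itemize}
\item[(i)] (Dir-$A,p$) is well posed in the $L_\infty(L_p)$ sense.
\item[(ii)] (Dir-$A,p$) is well posed in the $N_*$ sense.
\item[(iii)] $w_A\in W_q$.
\end{itemize}
In this case there is exactly one point $x_0\in\R\cup\{\infty\}$ near which $w$ fails to be in $L_q$. The solution is
\begin{equation}\label{eq:sol}
 U(X)=\int_\R\big(K(X,y)-K(X,x_0)\big)\,u(y)\,w(y)\,dy,
\end{equation}
and $\|N_*U\|_p\le C\|u\|_p$. It is the Lax--Milgram solution for all $u\in C_0^\infty(\R)$ if and only if $x_0=\infty$.

The problem (Reg-$A,p$) is well posed if and only if $w_{A^t}\in W_p$, and (Neu-$A,p$) is well posed if and only if $w_{A/\det A}\in W_p$. In these cases $\|N_*(\nabla U)\|_p\le C\|f\|_p$, and $\nabla U_t$ converges in $L_p$ as $t\to0$.
\end{thm}

By (i) and (ii) we may simply say that (Dir-$A,p$) is well posed. The possible sets of exponents can now be listed.

\begin{thm}\label{thm:exp}
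The set of $p$ for which (Dir-$A,p$) is well posed has the form
$$
 (p_3,p_2)\cup(p_1,\infty),\qquad 1\le p_3\le p_2\le p_1<\infty .
$$
On $(p_1,\infty)$ we have $x_0=\infty$. On $(p_3,p_2)$ the point $x_0$ is real and independent of $p$. Conversely, every such set occurs for some piecewise constant $A$ with at most three jumps and with symmetric part equal to the identity.
\end{thm}

For piecewise constant coefficients the criterion is explicit. Given constant matrices $A_\pm$, consider the coefficients equal to $A_\pm$ for $\pm x>0$. The adjoint equation has, up to a factor, one positive solution which vanishes on $\R$. It is homogeneous, and we denote its degree by $\beta(A_-,A_+)>0$.

\begin{thm}\label{thm:step}
Let $A$ be constant on each component of $\R\setminus\{x_1,\dots,x_N\}$. Put $\beta_j=\beta(A(x_j-),A(x_j+))$ and $\beta_\infty=\beta(A(-\infty),A(+\infty))$. Then (Dir-$A,p$) is well posed if and only if one of the following holds.
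\begin{itemize}
\item[(a)] $1/p<\min(\beta_1,\dots,\beta_N,\beta_\infty)$. In this case $x_0=\infty$.
\item[(b)] For some $j\le N$ we have $\max(\beta_j,\beta_\infty)<1/p$, while $1/p<\beta_i$ for all $i\le N$ with $i\ne j$. In this case $x_0=x_j$.
\end{itemize}
\end{thm}

We note the following consequences.
\begin{itemize}
\item For $A_k$ we have $N=1$ and $\beta_1=\beta_\infty=\frac2\pi\operatorname{arccot}k$. This gives the solvability and the estimates in Theorem~\ref{thm:ax}. It adds uniqueness, and ill posedness at the three excluded values of $k$.
\item No equation \eqref{eq:div} has more than two solution operators for the Dirichlet problem as $p$ varies, and their difference has rank one. Thus the mechanism found in \cite{Ax} is the only one.
\item The interval of exponents where well posedness fails, which is a single point for $A_k$, can be any compact subinterval of $(1,\infty)$.
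\end{itemize}

The main new estimate is Theorem~\ref{thm:kernel}, which bounds the oscillation of $K(X,\cdot)$ much better than the usual H\"older estimate does. It is where $t$-independence and the dimension enter. Its proof uses that $\partial_tU$ and $(A\nabla U)_1$ are conjugate functions, a fact also exploited in \cite{KR}, together with the classical method for Riemann--Hilbert problems \cite{V}.

The ideas of subtracting Taylor terms from a kernel and of testing on data with vanishing moments come from the work of Str\"omberg and Wheeden \cite{SW} and Adams \cite{Ad1,Ad2} on the Hilbert transform and on Hardy spaces with weights outside $A_p$. There, polynomial corrections of any degree occur. Here Theorem~\ref{thm:kernel} leaves room for only one term. We pass from the Dirichlet problem to the other two BVP's by the duality theorem of \cite{AM}.

We do not treat complex coefficients or higher dimensions. In higher dimensions the Neumann problem can fail for every $p$, as Mourgoglou \cite{Mo} has recently shown.

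\section{The harmonic measure}\label{sec:harm}

We identify $y\in\R$ with $(0,y)$, and write $I(x,r)=(x-r,x+r)$ and $D(x,r)=\{Y\in\R^2_+:|Y-x|<r\}$. Since $A$ is real, it suffices to consider real solutions. Besides Harnack's and Caccioppoli's inequalities and the H\"older continuity of solutions, we use the following standard facts. See \cite{CFMS,K}, see \cite{KKPT,DFM} for non symmetric coefficients and unbounded domains, and see \cite[Section 3]{DaFM} for the pole at infinity. In (A)--(D), and in Section~\ref{sec:kernel}, the constants and the exponent $\eta>0$ depend only on $\kappa$ and $\|A\|_\infty$ (and on $\sigma$ and $p$ in (A)).

\smallskip
(A) If $V$ is a solution in a disc $B$ and $\sigma>0$, then $\sup_{B/2}|V|^\sigma\lesssim|B|^{-1}\iint_B|V|^\sigma$. The same holds for $B=D(x,r)$ if $V$ vanishes continuously on $I(x,r)$. In particular
\begin{equation}\label{eq:point}
 |U(t,x)|\lesssim t^{-1/p}\sup_s\|U_s\|_p .
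\end{equation}

(B) Let $V$ and $G>0$ be solutions in $D(x,2r)$ which vanish continuously on $I(x,2r)$. Then $G\lesssim G(r,x)$ in $D(x,r)$. The quotient $h=V/G$ extends continuously to $\overline{D(x,r)}$, where
$$
 |h(Y)|+\Big(\frac r{|Y-Y'|}\Big)^{\eta}|h(Y)-h(Y')|\lesssim\frac{\sup_{D(x,2r)}|V|}{G(r,x)} .
$$
If $V>0$, then $h\approx h(r,x)$ in $D(x,r)$.

(C) The adjoint equation $\divv A^t\nabla G=0$ has a positive solution $G$ in $\R^2_+$ which vanishes continuously on $\R$. It is unique up to a factor. The measure $\omega$ is given by $\int\varphi\,d\omega=-\iint A^t\nabla G\cdot\nabla\varphi$ for $\varphi\in C_0^\infty(\R^2)$. It is doubling, and $\omega(I(x,r))\approx G(r,x)$.

(D) Let $X=(t,x)$. The Green function $g(X,\cdot)$ solves the adjoint equation away from $X$, vanishes on $\R$, and satisfies $0<g(X,Y)\lesssim1$ for $|X-Y|\ge t/2$. We have $d\omega^X=K(X,\cdot)\,d\omega$, where $K(X,y)=\lim_{Y\to y}g(X,Y)/G(Y)$. The function $K(\cdot,y)$ solves \eqref{eq:div}, and
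\begin{align}
 K(X,y)&\lesssim\frac{(t/d)^\eta}{\omega(I(x,d))},\qquad d=|X-y|,\label{eq:up}\\
 K(X,y)&\gtrsim\frac1{\omega(I(x,t))},\qquad |y-x|\le t.\label{eq:low}
\end{align}

(E) If $u$ is bounded and continuous, then $\int u\,d\omega^X$ is the only bounded solution which is continuous on $\overline{\R^2_+}$ and equals $u$ on $\R$. For $u\in C_0^\infty(\R)$ it is the Lax--Milgram solution.

(F) By \cite{KKPT}, $d\omega=w\,dy$ where $w\in B_q$ for some $q>1$.

\smallskip
We also need conjugate functions. If $U$ solves \eqref{eq:div}, define $\widetilde U$, up to a constant, by
\begin{equation}\label{eq:conj}
 \partial_t\widetilde U=(A\nabla U)_1,\qquad\partial_x\widetilde U=-(A\nabla U)_0 .
\end{equation}
Then $\widetilde U$ solves the equation with coefficients $A^t/\det A$. Since $A$ is independent of $t$, the function $F_0=\partial_tU$ also solves \eqref{eq:div}, and $F_1=(A\nabla U)_1$ is conjugate to $F_0$. Hence (A) applies to both components of
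\begin{equation}\label{eq:F}
 F=F_0+iF_1,\qquad |F|\approx|\nabla U| .
\end{equation}

We now reformulate \eqref{eq:W}.

\begin{defn}
We say that $w\in B_q$ if
\begin{equation}\label{eq:RH}
 \|w\|_{L_q(I)}\le C|I|^{-1/p}\omega(I)
\end{equation}
for all bounded intervals $I$. For $x_0\in\R$, write $\Omega(r)=\omega(I(x_0,r))$. We say that $w\in B_q(x_0)$ if \eqref{eq:RH} holds whenever $\dist(I,x_0)\ge|I|$, and if for some $\epsilon>0$
\begin{equation}\label{eq:growth}
 \Omega(R)\le C(R/r)^{1/p-\epsilon}\,\Omega(r),\qquad 0<r<R.
\end{equation}
Let $\Sigma_q$ be the set of points of $\R\cup\{\infty\}$ which have no neighbourhood where $w\in L_q$.
\end{defn}

By subdividing intervals, the condition $\dist(I,x_0)\ge|I|$ can be replaced by $\dist(I,x_0)\ge c|I|$ for any $c>0$. Both families of intervals in the definition are closed under taking subintervals. So by Gehring's lemma \cite{Ge}, in both cases \eqref{eq:RH} holds with $p$ replaced by some $p_0\in(1,p)$ and $q$ by its dual exponent. Finally, H\"older's inequality shows that
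\begin{equation}\label{eq:o}
 \Omega(r)=o(r^{1/p})\quad
 \begin{cases}\text{as }r\to0,&\text{if }x_0\notin\Sigma_q,\\ \text{as }r\to\infty,&\text{if }\infty\notin\Sigma_q.\end{cases}
\end{equation}

\begin{lem}\label{lem:weights}
{\rm(i)} Assume \eqref{eq:RH} for $\dist(I,x_0)\ge|I|$. Then \eqref{eq:growth} holds for some $\epsilon>0$ if and only if
\begin{equation}\label{eq:tail}
 \|w\|_{L_q(|y-x_0|>r)}\le Cr^{-1/p}\Omega(r),\qquad r>0 .
\end{equation}

{\rm(ii)} If $w\in B_q$ then $\Sigma_q=\{\infty\}$. If $w\in B_q(x_0)$ then $\Sigma_q=\{x_0\}$.

{\rm(iii)} $w\in W_q$ if and only if $w\in B_q$ or $w\in B_q(x_0)$ for some $x_0\in\R$.
\end{lem}

\begin{proof}
(i) Let $x_0=0$. From \eqref{eq:RH}, doubling and \eqref{eq:growth} we get
\begin{equation}\label{eq:annuli}
 \|w\|_{L_q(2^jr<|y|\le2^{j+1}r)}\lesssim2^{-j\epsilon}r^{-1/p}\Omega(r),\qquad j\ge0,
\end{equation}
which sums to \eqref{eq:tail}. Conversely, assume \eqref{eq:tail} and let $h(r)=\int_{|y|>r}w^q$. By doubling and H\"older's inequality,
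$$
 \big(r^{-1/p}\Omega(r)\big)^q\lesssim h(r)-h(2r)\le h(r)\lesssim\big(r^{-1/p}\Omega(r)\big)^q .
$$
So all these quantities are comparable, and $h(2r)\le\theta h(r)$ with $\theta<1$. Iterating gives \eqref{eq:growth}.

(ii) If $w\in B_q$, then $\Sigma_q\subset\{\infty\}$. If $\Sigma_q$ were empty, then \eqref{eq:RH} on $I(0,r)$ with $r\to\infty$, together with \eqref{eq:o}, would give $w=0$. If $w\in B_q(x_0)$, then $\Sigma_q\subset\{x_0\}$ by \eqref{eq:RH} and \eqref{eq:tail}. If $\Sigma_q$ were empty, then \eqref{eq:tail} with $r\to0$, together with \eqref{eq:o}, would give $w=0$.

(iii) By (ii), both conditions imply $w\notin L_q(\R)$, and $B_q$ clearly implies \eqref{eq:W}. Let $w\in B_q(x_0)$ and $I=I(x,r)$. If $|x-x_0|\ge3r/2$, then \eqref{eq:RH} holds on $I$. Otherwise $\R\setminus2I\subset\{|y-x_0|>r/2\}$, and \eqref{eq:tail} and doubling give \eqref{eq:W}.

Conversely, let $w\in W_q$. If $\Sigma_q$ contains no real point, then the second norm in \eqref{eq:W} is always infinite, so $w\in B_q$. Suppose that $x_0\in\Sigma_q$ is real. For $I=I(x_0,r/2)$ the first norm is infinite, which gives \eqref{eq:tail}. For $\dist(I,x_0)\ge|I|$ the second norm is infinite, which gives \eqref{eq:RH}.
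\end{proof}

\section{An estimate for the kernel function}\label{sec:kernel}

This section is devoted to the following result.

\begin{thm}\label{thm:kernel}
Let $X\in\R^2_+$ and $x_0,y\in\R$, with $0<r=|y-x_0|\le|X-x_0|/8$. Then
$$
 |K(X,y)-K(X,x_0)|\lesssim\frac{r}{|X-x_0|}\,\frac1{\omega(I(x_0,r))} .
$$
\end{thm}

A positive solution which vanishes on the boundary may tend to zero there like an arbitrarily small power of the distance. The point of the next two lemmas is that a solution which vanishes to higher order than the positive one does so at least linearly.

\begin{lem}\label{lem:smooth}
Assume that $A$ is smooth. Let $V$ solve \eqref{eq:div} in $D(0,1)$ and vanish continuously on $I(0,1)$. If $|V|\le1$ and $\partial_tV(0,0)=0$, then $|V(Y)|\lesssim|Y|$. The constant does not depend on the smoothness of $A$.
\end{lem}

\begin{proof}
Write $z=x+it$, and form $F$ from $V$ as in \eqref{eq:F}. It is smooth up to $I(0,1)$. By \eqref{eq:conj},
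$$
 \partial_xF_0\,\partial_tF_1-\partial_tF_0\,\partial_xF_1=A\nabla F_0\cdot\nabla F_0\gtrsim|\nabla F_0|^2+|\nabla F_1|^2 .
$$
Thus $F$ is $m$-quasiregular, with $m\ge1$ depending only on $\kappa$ and $\|A\|_\infty$. By (A) and Caccioppoli's inequality,
\begin{equation}\label{eq:crude}
 |F(z)|\lesssim1/t\qquad\text{in }D(0,1/2).
\end{equation}
On $I(0,1)$ we have $\partial_xV=0$, and therefore
\begin{equation}\label{eq:RHP}
 F(x)=(1+ia_{10}(x))\,\partial_tV(0,x),\qquad F(0)=0 .
\end{equation}

\emph{Reduction to a holomorphic function.} We use the measurable Riemann mapping theorem, Stoilow factorisation and the distortion estimates for quasiconformal maps, for which see \cite[Chapters 3 and 5]{AIM}. Let $\mu$ be the Beltrami coefficient of $F$ in $D(0,1)$. Extend it by zero to the upper half plane, and then to $\C$ by $\mu(\bar z)=\overline{\mu(z)}$. Let $\rho$ be the quasiconformal homeomorphism of $\C$ with coefficient $\mu$ which fixes $0$ and $1$. By uniqueness $\rho(\bar z)=\overline{\rho(z)}$, so $\rho$ preserves $\R$ and the upper half plane. We have $F=\Phi\circ\rho$, where $\Phi$ is holomorphic in $\rho(D(0,1))$ and continuous up to $\rho(I(0,1))$.

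The maps $\rho$ and $\rho^{-1}$ are locally H\"older continuous of order $1/m$, with constants depending only on $m$ on the unit disc. Moreover
$$
 \frac{|\rho(z_1)-\rho(z)|}{|\rho(z_2)-\rho(z)|}\lesssim\max(\lambda^m,\lambda^{1/m}),\qquad\lambda=\frac{|z_1-z|}{|z_2-z|}.
$$
Write $\zeta=\rho(z)$, and note that $2\im\zeta=|\rho(z)-\rho(\bar z)|$. Taking $z_1=0$ and $z_2=\bar z$, we obtain for $z\in D(0,1)$ that
\begin{equation}\label{eq:qs}
 \im\zeta\lesssim t^{1/m},\qquad\frac{|\zeta|}{\im\zeta}\lesssim\Big(\frac{|z|}t\Big)^m .
\end{equation}
Choose $c_0,c_1\in(0,1/2)$, depending only on $m$, so that $D(0,c_0)\subset\rho(D(0,1/2))$ and $\rho(D(0,c_1))\subset D(0,c_0/2)$. By \eqref{eq:crude} and \eqref{eq:qs}, $|\Phi(\zeta)|\lesssim(\im\zeta)^{-m}$ in $D(0,c_0)$.

\emph{Reflection.} Put $\theta(\xi)=\arctan a_{10}(\rho^{-1}(\xi))$ for $\xi\in\R$. Let $H$ be the holomorphic function in the upper half plane such that $\im H$ is the classical Poisson integral of $\theta$ and $\re H(i)=0$. Since $\theta$ is locally H\"older continuous, $H$ is continuous up to $\R$. Since $|\theta|<\pi/2$, both functions $e^{\pm H}$ have positive real part, and they have modulus $1$ at $i$. By the Schwarz--Pick lemma,
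$$
 |e^{\pm H(\zeta)}|\lesssim1/\im\zeta,\qquad\zeta\in D(0,1).
$$
By \eqref{eq:RHP}, $\Psi=\Phi e^{-H}$ is real on $I(0,c_0)$ and $\Psi(0)=0$. So $\Psi$ extends holomorphically to the disc $|\zeta|<c_0$, where $|\Psi(\zeta)|\lesssim|\im\zeta|^{-m-1}$. The mean value inequality for the subharmonic function $|\Psi|^\sigma$, with $\sigma(m+1)<1$, gives $|\Psi|\lesssim1$ for $|\zeta|<c_0/2$. By Schwarz's lemma, $|\Psi(\zeta)|\lesssim|\zeta|$ there. Using \eqref{eq:qs}, we conclude that
\begin{equation}\label{eq:grad}
 |\nabla V(z)|\approx|\Psi(\zeta)e^{H(\zeta)}|\lesssim\frac{|\zeta|}{\im\zeta}\lesssim\Big(\frac{|z|}t\Big)^m,\qquad z\in D(0,c_1).
\end{equation}

\emph{Integration.} Let $r<c_1/2$ and $(t,x)\in D(0,r)$. Integrate \eqref{eq:grad} along the polygon with vertices $(0,0)$, $(r,0)$, $(r,x)$ and $(t,x)$. This gives $|V(t,x)|\lesssim r(r/t)^m$. Now (A), with $\sigma m<1$, yields $|V|\lesssim r$ in $D(0,r/2)$. This proves the lemma for $|Y|<c_1/4$, and for other $Y$ it is trivial.
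\end{proof}

\begin{lem}\label{lem:rough}
Let $A$ be measurable. Let $V$ solve \eqref{eq:div} in $D(0,1)$ and vanish continuously on $I(0,1)$, and assume $|V|\le1$. Let $G$ be a positive solution of the same equation in $\R^2_+$ which vanishes continuously on $\R$. If $V(Y)/G(Y)\to0$ as $Y\to0$, then $|V(Y)|\lesssim|Y|$.
\end{lem}

\begin{proof}
Mollifying in $x$, we obtain smooth matrices $A_n\to A$ a.e., with the same bounds as $A$. Let $D=D(0,3/4)$. By Caccioppoli's inequality at the boundary, $V,G\in H^1(D)$. Let $V_n$ and $G_n$ solve the equation with coefficients $A_n$ in $D$, with $V_n-V$ and $G_n-G$ in $H^1_0(D)$. Then $|V_n|\le1$ and $0<G_n\le\sup_DG$. Since
$$
 \kappa\|\nabla(V_n-V)\|_2\le\|(A_n-A)\nabla V\|_2\to0,
$$
we have $V_n\to V$ locally uniformly in $D$, and likewise $G_n\to G$.

By Hopf's lemma $\partial_tG_n(0,0)>0$, and $b_n=\partial_tV_n(0,0)/\partial_tG_n(0,0)$ is the value of $V_n/G_n$ at $0$. Thus (B) gives
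$$
 \Big|\frac{V_n(s,0)}{G_n(s,0)}-b_n\Big|\lesssim\frac{s^\eta}{G_n(3/8,0)},\qquad0<s<3/8.
$$
Letting first $n\to\infty$ and then $s\to0$, we see that $b_n\to0$. Lemma~\ref{lem:smooth}, rescaled to $D$, gives $|V_n-b_nG_n|(Y)\lesssim(1+|b_n|\sup_DG)|Y|$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $R=|X-x_0|/2$ and $V=g(X,\cdot)-K(X,x_0)G$, with $G$ as in (C). This solves the adjoint equation in $D(x_0,R)$, and the boundary values of $V/G$ are $K(X,\cdot)-K(X,x_0)$. In $D(x_0,R)$ we have $g(X,\cdot)\lesssim1$ by (D). We also have $K(X,x_0)G\lesssim1$ there, by (B), (C) and \eqref{eq:up}. Lemma~\ref{lem:rough} for $A^t$, after translation and scaling, gives $|V|\lesssim r/R$ in $D(x_0,4r)$. By (B) and (C),
$$
 |K(X,y)-K(X,x_0)|\lesssim\frac{r/R}{G(2r,x_0)}\approx\frac{r/R}{\omega(I(x_0,r))}.\qedhere
$$
\end{proof}

\begin{rem}
Lemma~\ref{lem:rough} is false for $t$-dependent coefficients. Pull back the Laplace equation by $z\mapsto z|z|^{\beta-1}$ with $0<\beta<1/2$, and take $G=|z|^\beta\sin(\arg z)$ and $V=|z|^{2\beta}\sin(2\arg z)$.
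\end{rem}

\section{Solvability of the boundary value problems}\label{sec:solv}

From now on, constants may depend on $A$ and $p$. We first draw two conclusions from Theorem~\ref{thm:kernel}. In their proofs $\Omega(r)=\omega(I(0,r))$.

\begin{lem}\label{lem:meanzero}
Let $u$ be continuous with compact support, and assume $\int uw\,dy=0$. Then $U(X)=\int u\,d\omega^X$ satisfies $N_*U\in L_p$ and $\|U_t-u\|_p\to0$, for every $p>1$.
\end{lem}

\begin{proof}
Let $u$ be supported in $I(0,R)$. For $|X|\ge8R$, Theorem~\ref{thm:kernel} gives
$$
 |U(X)|=\Big|\int\big(K(X,y)-K(X,0)\big)uw\,dy\Big|\lesssim\frac{\|u\|_\infty}{|X|}\int_{-R}^R\frac{|y|\,w(y)}{\Omega(|y|)}\,dy .
$$
By doubling, the last integral is $\lesssim\sum_{j\ge0}2^{-j}R$. Since $U$ is bounded, it follows that $N_*U(x)\le C_u(1+|x|)^{-1}$. The convergence follows from (E) and dominated convergence.
\end{proof}

\begin{lem}\label{lem:moment}
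Let $U$ be a solution with $\sup_t\|U_t\|_p<\infty$, and let $s>0$. Then
\begin{equation}\label{eq:repr}
 U(t+s,x)=\int K((t,x),y)\,U_s(y)\,w(y)\,dy .
\end{equation}
If $\infty\notin\Sigma_q$, then $U_sw\in L_1(\R)$ and $\int U_sw\,dy=0$.
\end{lem}

\begin{proof}
By \eqref{eq:point}, $U$ is bounded for $t\ge s$, so \eqref{eq:repr} follows from (E). Assume $\infty\notin\Sigma_q$. Then $U_sw\in L_1$, since $U_s\in L_p\cap L_\infty$. With $X_T=(T,0)$, we get from \eqref{eq:repr} that
$$
 \Omega(T)K(X_T,0)\int U_sw\,dy=\Omega(T)U(T+s,0)-\int\Omega(T)\big(K(X_T,y)-K(X_T,0)\big)U_sw\,dy .
$$
Let $T\to\infty$. The first term on the right tends to $0$ by \eqref{eq:point} and \eqref{eq:o}. The factor $\Omega(T)(K(X_T,y)-K(X_T,0))$ is uniformly bounded by \eqref{eq:up}. For each $y$ it is $O(\Omega(T)/T)=o(1)$, by Theorem~\ref{thm:kernel} and \eqref{eq:o}. Hence the right hand side tends to $0$. On the left, $\Omega(T)K(X_T,0)\gtrsim1$ by \eqref{eq:low}.
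\end{proof}

\begin{prop}\label{prop:suff}
Assume that $w\in B_q$ and $x_0=\infty$, or that $w\in B_q(x_0)$. For $u\in L_p$, the formula \eqref{eq:sol} defines a solution $U=Su$ with $\|N_*U\|_p\lesssim\|u\|_p$ and $\|U_t-u\|_p\to0$. It is the only solution with $\sup_t\|U_t\|_p<\infty$ and trace $u$.
\end{prop}

\begin{proof}
Let $p_0\in(1,p)$ be given by Gehring's lemma, and put $M_0u=(M|u|^{p_0})^{1/p_0}$, where $M$ is the uncentred Hardy--Littlewood maximal operator. Then $M_0$ is bounded on $L_p$. On the intervals where \eqref{eq:RH} is assumed, we have
\begin{equation}\label{eq:avg}
 \frac1{\omega(I)}\int_I|u|w\,dy\lesssim\Big(\frac1{|I|}\int_I|u|^{p_0}dy\Big)^{1/p_0}.
\end{equation}

\emph{The maximal estimate.} We prove $\|N_*(Tu)\|_p\lesssim\|u\|_p$ for
$$
 Tu(X)=\int|K(X,y)-K(X,x_0)|\,|u(y)|\,w(y)\,dy.
$$
Let $X=(t,x)$ with $|x-\bar x|<t$, and let $I_j=I(x,2^jt)$. By \eqref{eq:up} and doubling,
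\begin{equation}\label{eq:dyadic}
 K(X,y)\lesssim\sum_{j\ge0}2^{-j\eta}\frac{\chi_{I_j}(y)}{\omega(I_j)} .
\end{equation}
If $x_0=\infty$, then \eqref{eq:avg} and \eqref{eq:dyadic} give $Tu(X)\lesssim M_0u(\bar x)$, and we are done.

Otherwise we may assume $x_0=0$. Put $r=|X|/8$, so that $|x|\le8r$ and $|\bar x|\le16r$. Define the non-increasing function
$$
 J(s)=\frac1{\Omega(s)}\int_{|y|>s}|u|w\,dy,\qquad s>0 .
$$
By Theorem~\ref{thm:kernel} and \eqref{eq:avg}, the region $|y|\le r$ contributes to $Tu(X)$ at most a constant times
$$
 \sum_{j\ge0}\frac{2^{-j}}{\Omega(2^{-j}r)}\int_{2^{-j-1}r<|y|\le2^{-j}r}|u|w\,dy
 \lesssim\sum_{j\ge0}2^{-j}2^{j/p_0}M_0u(\bar x)\lesssim M_0u(\bar x).
$$
In the region $|y|>r$ we estimate the two kernels separately. Since $K(X,0)\lesssim1/\Omega(r)$, this kernel contributes $\lesssim J(r)$. For $K(X,y)$ we use \eqref{eq:dyadic}, and consider an interval $I_j$ which meets $\{|y|>r\}$. If $|I_j|\le r/2$, then $\dist(I_j,0)\ge|I_j|$ and \eqref{eq:avg} applies. If $|I_j|>r/2$, then $\omega(I_j)\gtrsim\Omega(r)$ by doubling. In both cases
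$$
 \frac1{\omega(I_j)}\int_{I_j\cap\{|y|>r\}}|u|w\,dy\lesssim M_0u(\bar x)+J(r).
$$
Altogether, $N_*(Tu)(\bar x)\lesssim M_0u(\bar x)+J(|\bar x|/16)$. By H\"older's inequality and \eqref{eq:annuli},
$$
 2^{i/p}J(2^i)\lesssim\sum_{j\ge i}2^{-(j-i)\epsilon}\|u\|_{L_p(2^j<|y|\le2^{j+1})},\qquad i\in\mathbf Z .
$$
Young's inequality for sequences now gives $\int_0^\infty J^p\,ds\le\sum_i2^iJ(2^i)^p\lesssim\|u\|_p^p$. This proves the maximal estimate.

\emph{Existence.} The maximal estimate implies $Tu(X)\lesssim t^{-1/p}\|u\|_p$. So the kernel of $S$ belongs to $L_q(dy)$ for each $X$. If $u$ is continuous with compact support, then
\begin{equation}\label{eq:rankone}
 Su(X)=\int u\,d\omega^X-K(X,x_0)\int uw\,dy .
\end{equation}
This is a solution, and by (E) and \eqref{eq:up} it tends to $u(x)$ at each boundary point $x\ne x_0$. Hence $(Su)_t\to u$ in $L_p$ by dominated convergence. Both conclusions extend to all $u\in L_p$ by density.

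\emph{Uniqueness.} Let $U$ be a solution with $\sup_t\|U_t\|_p<\infty$ and trace $u$. If $x_0$ is real, then $\infty\notin\Sigma_q$ by Lemma~\ref{lem:weights}. So in both cases Lemma~\ref{lem:moment} shows that $U(t+s,x)=S(U_s)(t,x)$. Letting $s\to0$ gives $U=Su$.
\end{proof}

\begin{prop}\label{prop:nec}
If (Dir-$A,p$) is well posed in either sense, then $w\in B_q$ or $w\in B_q(x_0)$ for some $x_0\in\R$.
\end{prop}

\begin{proof}
Consider the solutions for which $U_t$ converges in $L_p$ as $t\to0$ and the relevant norm, $\sup_t\|U_t\|_p$ or $\|N_*U\|_p$, is finite. By \eqref{eq:point} and Caccioppoli's inequality they form a Banach space. The trace map onto $L_p$ is bounded and bijective, so its inverse is bounded. By \eqref{eq:point}, the solution with data $u$ is therefore
$$
 U(X)=\int P(X,y)u(y)\,dy,\qquad\text{where }\|P(X,\cdot)\|_q\lesssim t^{-1/p}.
$$
By Lemma~\ref{lem:meanzero} and uniqueness, the function $P(X,\cdot)-K(X,\cdot)w$ annihilates every compactly supported continuous $u$ with $\int uw\,dy=0$. Hence it is a multiple of $w$. Thus there are numbers $c(X)$ such that
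\begin{equation}\label{eq:test}
 \big\|\big(K(X,\cdot)-c(X)\big)w\big\|_q\lesssim t^{-1/p}.
\end{equation}

If $w\in L_q(\R)$, then Lemma~\ref{lem:moment} with $s\to0$ shows that $\int uw\,dy=0$ for every $u\in L_p$, which is absurd. By compactness there is therefore a point $x_0\in\Sigma_q$. Since $K(X,\cdot)$ is continuous on $\R\cup\{\infty\}$, the bound \eqref{eq:test} forces $c(X)=K(X,x_0)$.

If $x_0=\infty$, then $c=0$, and \eqref{eq:test} and \eqref{eq:low} give \eqref{eq:RH} on every interval $I(x,t)$.

Otherwise we may assume $x_0=0$. Let $\lambda$ be a large constant. If $X=(t,x)$ and $|x|\ge\lambda t$, then $K(X,0)\lesssim\lambda^{-\eta}/\omega(I(x,t))$ by \eqref{eq:up}. By \eqref{eq:low}, it follows that $K(X,y)-K(X,0)\gtrsim1/\omega(I(x,t))$ for $y\in I(x,t)$. So \eqref{eq:test} gives \eqref{eq:RH} on these intervals, and by subdivision whenever $\dist(I,0)\ge|I|$.

Next take $X=(t,0)$. By \eqref{eq:up} and \eqref{eq:low}, we have $K(X,0)-K(X,y)\gtrsim1/\Omega(t)$ for $|y|>\lambda t$. So \eqref{eq:test} gives \eqref{eq:tail} with $r=\lambda t$. By Lemma~\ref{lem:weights}(i), $w\in B_q(0)$.
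\end{proof}

For the other two BVP's we quote the following results. Let $\widetilde N_*$ be the non-tangential maximal function of $L_2$ averages over Whitney boxes, and let
$$
 \mathcal SU(\bar x)=\Big(\iint_{|x-\bar x|<t}|\nabla U|^2\,dtdx\Big)^{1/2}.
$$
The results from \cite{AM} hold in the half plane for all exponents in $(1,\infty)$, since the interval called $I_L$ there is then $(1/2,\infty)$.
\begin{itemize}
\item[(G)] \cite[Corollary 1.2 and Theorem 1.5]{AM}. If $U$ is a solution with $\widetilde N_*(\nabla U)\in L_p$, then $\nabla U_t$ converges in $L_p$ as $t\to0$. If the regularity or Neumann problem is well posed in this class, then $\|\widetilde N_*(\nabla U)\|_p\lesssim\|f\|_p$.
\item[(H)] \cite[Corollary 1.4]{AM}. Let $U$ be a solution with $\mathcal SU\in L_q$ and $U_t\to0$ in distributions modulo constants as $t\to\infty$. After subtracting a constant, $\widetilde N_*U\in L_q$ and $U_t$ converges in $L_q$ as $t\to0$.
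\item[(I)] \cite[Theorem 1.6]{AM}. The regularity problem for $A$ is well posed in the class in (G) if and only if the Dirichlet problem for $A^t$, with data in $L_q$, is well posed in the class in (H).
\item[(J)] \cite{KKPT}, see also \cite[Theorem 1.7]{HKMP}. For real coefficients, every solution satisfies $\|\mathcal SU\|_q\lesssim\|N_*U\|_q$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:suff} and \ref{prop:nec} and Lemma~\ref{lem:weights} give the equivalence of (i), (ii) and (iii), the description of $x_0$, and the formula \eqref{eq:sol} with its estimate. The statement about Lax--Milgram solutions follows from \eqref{eq:rankone} and (E), since $K(X,x_0)>0$ when $x_0$ is real.

By (A) and \eqref{eq:F}, the functions $N_*$ and $\widetilde N_*$ have comparable Lebesgue norms, both for $U$ and for $\nabla U$. By (H), (J) and \eqref{eq:point}, a solution with trace in $L_q$ belongs to the class in (H) if and only if $N_*U\in L_q$. Hence (I) says that (Reg-$A,p$) is well posed if and only if (Dir-$A^t,q$) is, that is, if and only if $w_{A^t}\in W_p$.

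Finally, the conjugation \eqref{eq:conj} is a bijection modulo constants, it satisfies $|\nabla\widetilde U|\approx|\nabla U|$, and it turns the conormal derivative of $U$ into $-\partial_x\widetilde U$. So (Neu-$A,p$) is equivalent to (Reg-$A^t/\det A,p$). The remaining assertions follow from (G).
\end{proof}

\section{Computation of the exponents}

Consider first coefficients equal to $A_\pm$ for $\pm x>0$. They are invariant under dilations, so the uniqueness in (C) shows that $G$ is homogeneous. Its degree $\beta(A_-,A_+)$ is positive because $G$ vanishes continuously at $0$.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We first determine the size of $w$. If $A$ is constant on $I(x,r)$, then $t$ is a positive adjoint solution in $D(x,r)$. By (B), (C) and Lebesgue's differentiation theorem,
\begin{equation}\label{eq:flat}
 w(x)\approx\omega(I(x,r))/r
\end{equation}
for almost all such $x$. In particular, \eqref{eq:RH} holds on every interval $I$ such that $2I$ contains no $x_j$.

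Near $x_j$ we use (B) to compare $G$ with the homogeneous solution for the jump at $x_j$. This gives $\omega(I(x_j,r))\approx r^{\beta_j}$ for $r\le1$. With \eqref{eq:flat} and doubling, we obtain on each bounded set
\begin{equation}\label{eq:local}
 w(x)\approx\prod_{j=1}^N|x-x_j|^{\beta_j-1}.
\end{equation}
Note that $|x|^{\beta-1}$ is locally in $L_q$ if and only if $\beta>1/p$, and that it then belongs to $B_q$.

At infinity, consider $G_r(Y)=G(rY)/G(r,0)$ as $r\to\infty$. These are adjoint solutions for the coefficients $A(rx)$, which converge to $A(\pm\infty)$ for $\pm x>0$. By (B) and the Harnack, H\"older and Caccioppoli estimates, subsequences converge locally uniformly on $\overline{\R^2_+}$ and weakly in $H^1_{\rm loc}$. Each limit is a positive adjoint solution for the limiting coefficients which vanishes on $\R$, so it is homogeneous of degree $\beta_\infty$. Hence $G(2r,0)/G(r,0)\to2^{\beta_\infty}$. Put $\Omega(r)=\omega(I(a,r))$ for any fixed $a\in\R$. By (C), for each $\delta>0$,
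\begin{equation}\label{eq:infty}
 (R/r)^{\beta_\infty-\delta}\lesssim\Omega(R)/\Omega(r)\lesssim(R/r)^{\beta_\infty+\delta},\qquad1\le r\le R .
\end{equation}
Moreover $w(x)\approx\Omega(|x|)/|x|$ for large $|x|$, by \eqref{eq:flat}.

We claim that $w\in B_q$ is equivalent to (a). If $w\in B_q$, then all $\beta_j>1/p$ by \eqref{eq:local}. Gehring's lemma gives $\Omega(1)\lesssim R^{-1/p_0}\Omega(R)$ for $R\ge1$ and some $p_0<p$, so $\beta_\infty>1/p$ by \eqref{eq:infty}. Conversely, assume (a). By doubling and the remark after \eqref{eq:flat}, it is enough to prove \eqref{eq:RH} on the intervals $I(x_j,r)$. For $r\le1$ this follows from \eqref{eq:local}. For $r>1$, the lower bound in \eqref{eq:infty} with $a=x_j$ gives
$$
 \|w\|_{L_q(I(x_j,r))}\lesssim1+\sum_{1\le2^i\le r}2^{-i/p}\Omega(2^i)\lesssim r^{-1/p}\Omega(r).
$$

Next we claim that $w\in B_q(x_0)$ is equivalent to (b) with $x_j=x_0$. If $w\in B_q(x_0)$, then $\Sigma_q=\{x_0\}$. So \eqref{eq:local} shows that $x_0=x_j$ for some $j$, and that $\beta_i>1/p$ for $i\ne j$. Letting $r\to0$ and $R\to\infty$ respectively in \eqref{eq:growth} gives $\beta_j<1/p$ and $\beta_\infty<1/p$. Conversely, assume (b). Then \eqref{eq:growth} follows from \eqref{eq:local} and \eqref{eq:infty}. Let $\dist(I,x_j)\ge|I|$. We need only prove \eqref{eq:RH} when $2I$ contains some $x_i$, and then $i\ne j$. Such intervals stay in a bounded set, at a fixed positive distance from $x_j$. So \eqref{eq:RH} follows from \eqref{eq:local}.

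Theorem~\ref{thm:main} and Lemma~\ref{lem:weights} complete the proof.
\end{proof}

We now compute $\beta$ for coefficients of the form
\begin{equation}\label{eq:b}
 A(x)=\begin{bmatrix}1&b(x)\\-b(x)&1\end{bmatrix}.
\end{equation}
Let $b=b_\pm$ for $\pm x>0$. An adjoint solution is harmonic in each quadrant, and $G$ and $b\,\partial_tG+\partial_xG$ are continuous across $x=0$. The function $G=\im(|x|+it)^\beta$ is positive for $0<\beta<2$, and it satisfies these conditions when $2\cos\frac{\pi\beta}2=(b_+-b_-)\sin\frac{\pi\beta}2$. Therefore
\begin{equation}\label{eq:beta}
 \beta=\frac2\pi\operatorname{arccot}\frac{b_+-b_-}2\in(0,2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By (F), H\"older's inequality and Gehring's lemma, the set of $p$ with $w\in B_q$ is an interval $(p_1,\infty)$ with $1\le p_1<\infty$.

Fix $x_0\in\R$. In the same way, the set of $p$ such that \eqref{eq:RH} holds for $\dist(I,x_0)\ge|I|$ is an interval $(p_3,\infty)$. The set of $p$ such that \eqref{eq:growth} holds for some $\epsilon>0$ is an interval $(1,p_2)$, possibly empty. So the set of $p$ with $w\in B_q(x_0)$ is an open interval, and by Lemma~\ref{lem:weights}(ii) it does not meet $(p_1,\infty)$. It is non-empty for at most one $x_0$. Indeed, if $w\in B_q(x_0)$ and $w\in B_{q'}(x_0')$ with $q\le q'$, then $x_0\in\Sigma_q\subset\Sigma_{q'}=\{x_0'\}$. If it is empty for all $x_0$, we take $p_2=p_3=1$.

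Conversely, given $1\le p_3\le p_2\le p_1<\infty$, use \eqref{eq:b} with $b(x)=\sum_{j=1}^3k_j\sgn(x-j)$, where
$$
 k_1=\cot\frac\pi{2p_1},\qquad k_2=\cot\frac\pi{2p_3},\qquad k_3=\cot\frac\pi{2p_2}-k_1-k_2\le0 .
$$
By \eqref{eq:beta},
$$
 \beta_1=1/p_1\ \le\ \beta_\infty=1/p_2\ \le\ \beta_2=1/p_3\ \le\ 1\ \le\ \beta_3 .
$$
In Theorem~\ref{thm:step}, case (a) means $p>p_1$. Case (b) is only possible with $j=1$, and it means $p_3<p<p_2$.
\end{proof}

Finally we return to $A_k$. By Theorem~\ref{thm:step} and \eqref{eq:beta}, (Dir-$A_k,p$) is well posed if and only if $k\ne\cot\frac\pi{2p}=\tan\frac\pi{2q}$. Since $A_k^t=A_{-k}$ and $\det A_k$ is constant, Theorem~\ref{thm:main} shows that (Reg-$A_k,p$) is well posed if and only if $k\ne-\tan\frac\pi{2p}$, and (Neu-$A_k,p$) if and only if $k\ne\tan\frac\pi{2p}$. For the explicit Poisson kernels $P_\alpha$ of \cite{Ax}, with $\alpha=1-\beta$, one computes
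$$
 P_\alpha(t,x;y)-P_{\alpha-2}(t,x;y)=-\tfrac1\pi\im\big\{(|x|+it)^{\alpha-1}\big\}\,|y|^{-\alpha}.
$$
This is the term $K(X,0)w(y)$ in \eqref{eq:sol}.

\begin{rem}
The second interval also occurs for symmetric coefficients. Flatten a sector of opening $\vartheta\in(\pi,2\pi)$ by a map $(t,x)\mapsto(t+\lambda|x|,x)$. The Laplace equation becomes a symmetric equation with one jump and $\beta=\pi/\vartheta$. So its Dirichlet problem is well posed for all $p\ne\vartheta/\pi$. Statements that this problem is unsolvable for small $p$, such as the one recalled in \cite[Theorem 1.1]{BC}, must therefore be restricted to the solution given by the harmonic measure.
\end{rem}

\end{document}
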